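\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assume}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\ld}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
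\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title[Graphon FBSDEs without monotonicity]{Propagation of Chaos for Graphon
Forward-Backward Stochastic Differential Equations without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove propagation of chaos for fully coupled forward-backward particle
systems with graphon interactions and Lipschitz coefficients, on any horizon.
Contraction and monotonicity assumptions are replaced by Lipschitz dependence of
the graphon equation on its initial condition. For scalar states the mean square
error is of order $1/n+\|G_n-G\|_\square$, and both terms are optimal. For
bounded coefficients our hypothesis is also necessary for a uniform rate $1/n$.
If the hypothesis is dropped and the drifts are bounded, every limit solves the
graphon equation with common randomness. We show that such randomness can appear
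even when the graphon equation has a unique solution from every initial time and
state. As an application we obtain the convergence of open-loop Nash equilibria,
with a rate.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Mean field games \cite{HMC,LL} describe equilibria in large populations of
symmetric players. Graphon mean field games \cite{ACL,CH} replace the symmetry
by a weighted network; see \cite{BCW} for the underlying forward particle
systems. The maximum principle expresses equilibria through forward-backward
stochastic differential equations (FBSDEs). Convergence of the $n$-player game
then becomes a question of propagation of chaos for FBSDEs, as in \cite{LT}.

We consider the particle system
\begin{align}\label{eq:particle}
\begin{cases}
dX^{i}_t=\big(B_0(t,X^i_t,Y^i_t)+\frac1n\sum_jG_{ij}\hat B(t,X^i_t,X^j_t,Y^i_t)\big)dt+\sigma\,dW^i_t,\\
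dY^{i}_t=-\big(F_0(t,X^i_t,Y^i_t)+\frac1n\sum_jG_{ij}\hat F(t,X^i_t,X^j_t,Y^i_t)\big)dt+\sum_jZ^{ij}_t\,dW^j_t,\\
X^i_0=\xi^{i,n},\quad Y^i_T=Q_0(X^i_T)+\frac1n\sum_jG_{ij}\hat Q(X^i_T,X^j_T),\qquad i=1,\dots,n,
\end{cases}
\end{align}
where $X^i\in\R^d$, $Y^i\in\R^m$, and $G_{ij}$ are the values of a step graphon
$G_n$. When $G_n\to G$, the candidate limit is
\begin{align}\label{eq:limit}
\begin{cases}
dX^\ld_t=\big(B_0(t,X^\ld_t,Y^\ld_t)+\iint G(\ld,\ka)\hat B(t,X^\ld_t,x,Y^\ld_t)\mu^\ka_t(dx)d\ka\big)dt+\sigma\,dW^\ld_t,\\
dY^\ld_t=-\big(F_0(t,X^\ld_t,Y^\ld_t)+\iint G(\ld,\ka)\hat F(t,X^\ld_t,x,Y^\ld_t)\mu^\ka_t(dx)d\ka\big)dt+Z^\ld_t\,dW^\ld_t,\\
X^\ld_0=\xi^\ld,\quad Y^\ld_T=Q_0(X^\ld_T)+\iint G(\ld,\ka)\hat Q(X^\ld_T,x)\mu^\ka_T(dx)d\ka,\qquad\ld\in[0,1],
\end{cases}
\end{align}
where $\mu^\ka_t=\cL(X^\ka_t)$ is the law of $X^\ka_t$.

The closest earlier work is that of Bayraktar, Wu and Zhang \cite{BWZ}. For
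$d=m=1$, and under a contraction or a strong monotonicity assumption, they prove
that \eqref{eq:particle} converges to \eqref{eq:limit} when
$\|G_n-G\|_\square\to0$ \cite[Theorems 4.1 and 4.2]{BWZ}. Their rate is
$1/n+\|G_n-G\|_2^2$ plus the initial error. For simple graphs this bound can
tend to zero only if $G$ is $\{0,1\}$-valued. Later results cover convex graphon
control \cite{CL}, monotone graphon FBSDEs with common noise and general
volatility \cite{CS}, and semi-monotone games on networks \cite{CJR}. For
exchangeable systems one may assume instead that the master equation has a
smooth solution \cite{CDLL}, and smoothness also leads to sharp rates for
marginal laws \cite{AL,GHW}.

Here the coefficients are only Lipschitz, and no monotonicity is assumed. Call a
graphon \emph{stable} if, from every starting time, the initial value of $Y$ in
\eqref{eq:limit} is a Lipschitz function of a deterministic initial profile in
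$L^2([0,1])$ (Definition~\ref{def:stable}). Both assumptions of \cite{BWZ} imply
this. We prove the following.
\begin{enumerate}
\item \emph{Stability gives the optimal rate} (Theorem~\ref{thm:main}). Suppose
that $G$ is stable and $\hat B,\hat F,\hat Q$ are bounded, or that $G$ and $G_n$
are stable with a common constant. For $d=1$ the mean square error is at most
\[
C\Big(\frac{1+\|G_n\|_\infty}{n}+\|G_n-G\|_\op^2+\text{initial error}\Big).
\]
For dense graphs the first two terms are $O(1/n+\|G_n-G\|_\square)$, and neither
part of this bound can be improved. For $d\ge2$ we get a smaller power of
$\|G_n-G\|_\op$, which we do not claim to be optimal.
\item \emph{Stability is necessary} (Theorem~\ref{thm:converse}). For bounded
coefficients and $\|G_n-G\|_2^2=O(1/n)$, the rate $1/n$ holds uniformly in the
initial time and state if and only if $G$ is stable.
\item \emph{Without stability, limits are randomized solutions}
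(Theorem~\ref{thm:random}). If the drifts are bounded, then on any horizon every
limit of \eqref{eq:particle} solves \eqref{eq:limit} with the laws conditioned
on a common filtration. This result has no rate.
\item \emph{Uniqueness does not suffice} (Theorem~\ref{thm:counter}).
Propagation of chaos can fail although \eqref{eq:limit} is uniquely solvable for
all initial data and H\"older stable, with any prescribed exponent below one.
The example has $d=1$ and $m=3$; we have not constructed one with $m=1$.
\end{enumerate}

The main idea is to solve \eqref{eq:limit} from the current configuration of the
particles, regarded as a deterministic profile. This defines a Lipschitz map
$V_t$ on $L^2([0,1])$. We show that independent solutions of \eqref{eq:limit}
satisfy $Y_t\approx V_t(X_t)$ realization by realization, with mean square error
$1/n$. A backward induction over short intervals transfers this relation to the
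particles. The map $V_t$ is never differentiated.

Several tools are borrowed. Continuation of Lipschitz decoupling fields comes
from \cite{De,FI}, and from \cite{CCD,BLL} in the mean field setting. Estimates
in terms of residuals appear in \cite{RSZ}, and the coupling with independent
particles is that of \cite{Sz}. Gradient bounds by reflection coupling are due
to \cite{LR,PW}. The compactness step in (3) follows Lacker's method for games
\cite{La}. The reduction to a small noise Burgers equation in (4) is in the
spirit of \cite{DF}.

Section~\ref{sec:exist} treats existence and uniqueness, and
Section~\ref{sec:stab} the dependence on the graphon. The four results above are
in Section~\ref{sec:poc}. Section~\ref{sec:game} applies them to $n$-player
games, and the Appendix contains the counterexample.

\subsection{Notation}
Fix $L\ge1$. A \emph{graphon} is a bounded Borel function $\Gamma$ on $[0,1]^2$
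with $\int|\Gamma(\ld,\ka)|d\ka\le L$ and $\int|\Gamma(\ka,\ld)|d\ka\le L$ for
all $\ld$. Symmetry is not required. The limit graphon $G$ always satisfies
$|G|\le L$. The graphon $G_n$ equals $G_{ij}$ on $I_i\times I_j$, where
$I_i=(\frac{i-1}n,\frac in]$, and we put
\[
\eta_n:=(1+\|G_n\|_\infty)/n .
\]
For a kernel $D$, let $\|D\|_\square=\sup_{I,J}|\int_{I\times J}D|$ and let
$\|D\|_\op$ be its norm as an operator on $L^2([0,1])$. Schur's test gives
$\|\,|\Gamma|\,\|_\op\le L$. Riesz--Thorin interpolation between
$L^1\to L^\infty$ and $L^\infty\to L^1$ gives the last inequality in
\begin{equation}\label{eq:norms}
\|D\|_\square\le\|D\|_\op\le\|D\|_2,\qquad \|D\|_\op^2\le8\|D\|_\infty\|D\|_\square .
\end{equation}
We also use the following conventions.
\begin{itemize}
\item $H$ is $L^2([0,1];\R^k)$ for the relevant $k$, with norm $|\cdot|_H$. A
vector $(x^1,\dots,x^n)$ is identified with the step function equal to $x^i$ on
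$I_i$, so that $|x|^2=n|x|_H^2$.
\item For an $H$-valued random variable, $\|X\|^2=\E|X|_H^2$ and
$\Var X=\|X-\E X\|^2$. We write $\E_t=\E[\,\cdot\mid\cF_t]$.
\item We fix $p\in(2,4]$, and set $\gamma=1$ if $d=1$ and
$\gamma=\frac{2(p-2)}{p(d+2)}$ if $d\ge2$.
\item Constants $C$ depend only on $d,m,p,L,T,\sigma$ and the constants in the
hypotheses at hand. They never depend on $n$.
\end{itemize}

\section{Existence and uniqueness of solutions}\label{sec:exist}

The following assumption is in force throughout.

\begin{assume}\label{as:lip}
We have $\sigma>0$. The functions $B_0,\hat B,F_0,\hat F,Q_0,\hat Q$ are Borel,
$L$-Lipschitz in the space variables, and bounded by $L$ when these variables
vanish.
\end{assume}

A \emph{basis} is a filtered probability space satisfying the usual conditions,
with a jointly measurable family $W=(W^\ld)$ of $d$-dimensional Brownian motions
for its filtration. As observed in \cite{BWZ}, these need not be independent,
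because labels interact only through marginal laws.

The basis $\Omega_n$ is the canonical space of independent uniform variables
$\zeta^1,\dots,\zeta^n$, known at time $0$, and independent Brownian motions
$W^1,\dots,W^n$, with $W^\ld=W^i$ for $\ld\in I_i$. A family $(\Theta^\ld)$ on
$\Omega_n$ is \emph{local} if $\Theta^\ld$ is a function of $(\zeta^i,W^i)$ for
$\ld\in I_i$. To \emph{freeze} $\cF_t$ means to fix the past up to time $t$ and
work on the basis generated by the later increments.

For a graphon $\Gamma$ and $\Theta=(X,Y)\in L^2(\Omega;H)$, set
\[
\bB_\Gamma(t,\Theta)^\ld=B_0(t,X^\ld,Y^\ld)+\iint\Gamma(\ld,\ka)\hat B(t,X^\ld,x,Y^\ld)\,\cL(X^\ka)(dx)\,d\ka,
\]
and define $\bF_\Gamma,\bQ_\Gamma$ likewise. These are the coefficients of the
\emph{$\Gamma$-system}. The coefficients of the \emph{particle system}, which we
consider on $\Omega_n$, are obtained by taking $\Gamma=G_n$ and replacing
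$\cL(X^\ka)$ by $\delta_{X^\ka}$. In both cases they are Lipschitz for the norm
$\|X\|+\|Y\|$, with constant $\Lambda:=L+2L^2$.

\begin{definition}
Let $(\bB,\bF,\bQ)$ be the coefficients of either system. A progressively
measurable $\Theta=(X,Y)$ with $\sup_t\|\Theta_t\|<\infty$ is an
\emph{approximate solution} on $[s,T]$ with \emph{residual} $r=(r^B,r^F,r^Q)$ if
\begin{equation}\label{eq:approx}
\begin{aligned}
X_t&=X_s+\int_s^t\big(\bB(u,\Theta_u)+r^B_u\big)du+\sigma(W_t-W_s),\\
Y_t&=\E_t\Big[\bQ(X_T)+r^Q+\int_t^T\big(\bF(u,\Theta_u)+r^F_u\big)du\Big].
\end{aligned}
\end{equation}
Here $r^B,r^F$ are progressively measurable. We put
\[
R_t:=\E_t\Big[|r^Q|_H^2+\int_t^T\big(|r^B_u|_H^2+|r^F_u|_H^2\big)du\Big],\qquad [r]^2:=\E R_s,
\]
and require $[r]<\infty$. A \emph{solution} has $r=0$. It is \emph{strong} if
each $\Theta^\ld$ is adapted to $(X_s^\ld,W^\ld-W^\ld_s)$.
\end{definition}

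By martingale representation, solutions of \eqref{eq:limit} are the strong
solutions of the $G$-system, and solutions of \eqref{eq:particle} are the step
function solutions of the particle system. Let $M$ be the martingale part of
$Y$, with $M_s=0$. We measure errors by
\[
\cE(\Theta,\Theta'):=\int_0^1\E\Big[\sup_t|\Theta^\ld_t-\Theta'^\ld_t|^2+|M^\ld_T-M'^\ld_T|^2\Big]d\ld .
\]
By It\^o's isometry, the last term is the squared $L^2$ distance of the
$Z$-processes, including the entries $Z^{ij}$ with $i\ne j$. For two approximate
solutions of the same system, \eqref{eq:approx} and Doob's inequality give
\begin{equation}\label{eq:upgrade}
\cE(\Theta,\Theta')\le C\Big(\sup_t\|\Theta_t-\Theta'_t\|^2+[r]^2+[r']^2\Big).
\end{equation}

\begin{definition}\label{def:stable}
A graphon $\Gamma$ is \emph{$K$-stable} if for all $s\in[0,T]$ and all bounded
deterministic $x,x'\in H$, the $\Gamma$-system has, on some basis, solutions on
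$[s,T]$ with $X_s=x$, $X'_s=x'$ and
\[
\|Y_s-Y'_s\|\le K|x-x'|_H .
\]
It is \emph{stable} if it is $K$-stable for some $K$.
\end{definition}

\subsection{The limiting system}

\begin{lemma}\label{lem:short}
Consider either system on $[t,t']$, with $\bQ$ replaced by a $K$-Lipschitz map
on $L^2(\cF_{t'};H)$, and let $t'-t\le\delta(K):=1/(2\Lambda(K+2))$. There is
exactly one solution from each initial value, and two approximate solutions
satisfy
\[
\sup_u\|\Theta_u-\Theta'_u\|\le C\big(\|X_t-X'_t\|+[r]+[r']\big).
\]
\end{lemma}

\begin{proof}
Insert $\Theta$ in the two integrands of \eqref{eq:approx}. Compute first the
new $X$, and then the new $Y$, using the new $X$ in the terminal condition. For
the norm $\sup_u\|X_u\|+\sup_u\|Y_u\|$, this Picard map has Lipschitz constant
at most $(K+2)\Lambda\delta(K)=1/2$. It is also Lipschitz in the initial value
and the residual.
\end{proof}

We call $\Gamma$ \emph{$K$-regular on $[s,T]$} if the following hold for every
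$t\in[s,T]$, every basis and every $\xi\in L^2(\cF_t;H)$.
\begin{enumerate}
\item[(R1)] The $\Gamma$-system has exactly one solution with $X_t=\xi$.
\item[(R2)] It has the form $\Theta^\ld=\Phi(\ld,\xi^\ld,W^\ld-W^\ld_t)$, where
$\Phi$ is Borel, non-anticipating, and depends only on $t$ and the laws
$(\cL(\xi^\ka))_\ka$.
\item[(R3)] The map $\cU_t:\xi\mapsto Y_t$ is $K$-Lipschitz.
\end{enumerate}
In that case every solution satisfies $Y_u=\cU_u(X_u)$. By (R2), $\cU_t$
restricts on deterministic profiles to a map $V_t:H\to H$ that does not depend
on the basis. For random $X$ one must distinguish $\cU_t(X)$, which involves the
laws of $X$, from $V_t(X)$, which is evaluated realization by realization.

\begin{lemma}\label{lem:regular}
Let $\Gamma$ be $K$-regular on $[s,T]$, and let $\bar\Theta$ be the solution
from $(s,\xi)$.
\begin{enumerate}
\item[(i)] $\Gamma$ is regular, with some constant, on $[(s-\delta(K))^+,T]$.
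\item[(ii)] Every approximate solution of the $\Gamma$-system satisfies
$\cE(\Theta,\bar\Theta)\le C(\|X_s-\xi\|^2+[r]^2)$.
\item[(iii)] $\|\bar\Theta_t\|\le C(1+\|\xi\|)$ and
$\Var\bar X_t\le C(1+\Var\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A process is a solution on $[t,T]$ if and only if it is a solution on
$[t,s]$ with terminal map $\cU_s$, continued by the solution from $(s,X_s)$. So
Lemma~\ref{lem:short} gives (R1) and (R3). Start the Picard iteration at zero.
By induction each iterate has the form (R2), since the conditional expectation
integrates out the future increments of $W^\ld$. The limit inherits this form.

(ii) Put $e_t=\|Y_t-\cU_t(X_t)\|$, so that $e_T\le[r]$. Let
$0\le t'-t\le\delta(K)$. On $[t,t']$, compare $\Theta$ with the solution from
$(t,X_t)$ by Lemma~\ref{lem:short}, with terminal map $\cU_{t'}$. This gives
$e_t\le C(e_{t'}+[r])$, and hence $\sup_te_t\le C[r]$. Thus
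$\|Y_t-\bar Y_t\|\le K\|X_t-\bar X_t\|+C[r]$. Apply Gr\"onwall's inequality to
the forward equation, and then \eqref{eq:upgrade}.

(iii) For the first bound apply (ii) to $(\sigma(W-W_s),0)$, whose residual
satisfies $[r]\le C$. For the second, take an independent copy $\bar\Theta'$ on
the product space. By (R2) the map $\cU_t$ is the same for both families of
Brownian motions, so $\|\bar Y_t-\bar Y'_t\|\le K\|\bar X_t-\bar X'_t\|$. Now
apply Gr\"onwall's inequality to $\|\bar X_t-\bar X'_t\|^2=2\Var\bar X_t$.
\end{proof}

On $\Omega_n$, let $\bB^t_\Gamma$ be defined as $\bB_\Gamma$ with
$\cL(X^\ka\mid\cF_t)$ in place of $\cL(X^\ka)$. In particular $\bB^T_{G_n}$ is
the drift of the particle system.

\begin{lemma}\label{lem:lln}
If $\Theta=(X,Y)\in L^2(\Omega_n;H)$ is local, then for all $t,u$,
\[
\|\bB^t_\Gamma(u,\Theta)-\bB_\Gamma(u,\Theta)\|^2\le \frac{4L^3\|\Gamma\|_\infty}{n}\Var X .
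\]
The same holds for $\bF$ and $\bQ$.
\end{lemma}

\begin{proof}
Fix $\ld\in I_i$ and write the difference as $\sum_jA_j$, where $A_j$ is the
integral over $\ka\in I_j$. The $1$-Wasserstein distance between
$\cL(X^\ka\mid\cF_t)$ and $\cL(X^\ka)$ has second moment at most
$2\E|X^\ka-\E X^\ka|^2$. Hence by Cauchy--Schwarz
\[
\E|A_j|^2\le\frac{2L^2\|\Gamma\|_\infty}n\int_{I_j}|\Gamma(\ld,\ka)|\,\E|X^\ka-\E X^\ka|^2d\ka .
\]
Given $(\zeta^i,W^i)$, the $A_j$ with $j\ne i$ are independent and centered. So
$\E|\sum_jA_j|^2\le2\sum_j\E|A_j|^2$. Integrate over $\ld$.
\end{proof}

The next lemma takes the place of the master equation in our argument.

\begin{lemma}\label{lem:key}
Let $\Gamma$ be $K$-regular on $[s,T]$, and let $\bar\Theta$ be the solution on
$\Omega_n$ from a local initial value $\xi$ at time $s$. Then for $t\in[s,T]$,
\[
\|\bar Y_t-V_t(\bar X_t)\|^2\le\frac{C\|\Gamma\|_\infty}n(1+\Var\xi).
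\]
\end{lemma}

\begin{proof}
By (R2), $\bar\Theta$ is local. Freeze $\cF_t$. The laws of the frozen process
are the conditional laws given $\cF_t$. It is therefore an approximate solution
of the $\Gamma$-system on $[t,T]$ with deterministic initial value $\bar X_t$.
Its residual is $r^B_u=(\bB_\Gamma-\bB^t_\Gamma)(u,\bar\Theta_u)$, and similarly
for $r^F,r^Q$. Lemma~\ref{lem:regular}(ii) gives
$|\bar Y_t-V_t(\bar X_t)|_H^2\le CR_t$ almost surely. Take expectations and use
Lemmas~\ref{lem:lln} and \ref{lem:regular}(iii).
\end{proof}

\begin{thm}\label{thm:wellposed}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ is $K$-stable.
\item[(ii)] $V_t$ is $K$-Lipschitz whenever $\Gamma$ is regular on $[t,T]$.
\item[(iii)] $\Gamma$ is $K$-regular on $[0,T]$.
\end{enumerate}
In particular, \eqref{eq:limit} has a unique solution if $G$ is stable.
\end{thm}

\begin{proof}
Clearly (iii) implies (i). By uniqueness and the density of bounded profiles,
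(i) implies (ii). Assume (ii), and let $\Gamma$ be regular on $[t,T]$. Given
$\xi,\xi'$ on any basis, choose a Borel $\chi$ such that $\chi(\ld,\zeta^1)$ has
the law of $(\xi^\ld,\xi'^\ld)$. Replace the pair by the local pair
$\chi(\ld,\zeta^{\lceil n\ld\rceil})$ on $\Omega_n$. By (R2), this changes
neither $\|\xi-\xi'\|$ nor $\|\cU_t(\xi)-\cU_t(\xi')\|$. Lemma~\ref{lem:key} at
the initial time gives
\[
\|\cU_t(\xi)-\cU_t(\xi')\|\le\|V_t(\xi)-V_t(\xi')\|+O(n^{-1/2})\le K\|\xi-\xi'\|+O(n^{-1/2}).
\]
Letting $n\to\infty$ shows that regularity on an interval implies $K$-regularity
there. Since $\Gamma$ is regular on $[T,T]$, finitely many applications of
Lemma~\ref{lem:regular}(i) give (iii).
\end{proof}

\subsection{Finite-dimensional systems}
The noise turns a Lipschitz bound at large distances into a true Lipschitz
bound, with no dependence on the dimension.

\begin{lemma}\label{lem:finite}
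Consider an FBSDE in Euclidean spaces,
\[
dX_t=b(t,X_t,Y_t)dt+\sigma dW_t,\qquad Y_t=\E_t\Big[q(X_T)+\int_t^Tf(u,X_u,Y_u)du\Big],
\]
with $\Lambda$-Lipschitz Borel coefficients that are bounded at the origin.
Suppose that any two solutions started at the same time $t$ from points $x,x'$
satisfy $|Y_t-Y'_t|\le A(1+|x-x'|)$. Then there is a unique solution from each
square integrable initial value, in any filtration for which $W$ is a Brownian
motion. It satisfies $Y_t=v_t(X_t)$ for deterministic functions $v_t$, whose
Lipschitz constants are bounded in terms of $\Lambda,A,\sigma,T$ only.
\end{lemma}

\begin{proof}
By the argument of Lemma~\ref{lem:regular}(i), unique solvability on $[s,T]$
with $K$-Lipschitz $v_t$ extends to $[s-\delta(K),T]$ with Lipschitz $v_t$. So
it suffices to bound the Lipschitz constant of $v_s$, assuming that the $v_t$
are uniformly Lipschitz on $[s,T]$.

Put $\beta(t,x)=b(t,x,v_t(x))$ and $\phi(t,x)=f(t,x,v_t(x))$. Their increments
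between $x$ and $x'$ are at most $C_1(1+|x-x'|)$. Couple by reflection two
diffusions with drift $\beta$, started from $x$ and $x'$, and let them coincide
after their meeting time $\tau$ \cite{LR}. Before $\tau$, their distance
satisfies $d\varrho_t\le C_1(1+\varrho_t)dt+2\sigma\,dw_t$ for a scalar Brownian
motion $w$. Let $\chi(\varrho)=\varrho+1-e^{-k\varrho}$. Choose first $k$ large,
to handle $\varrho\le1/k$, and then $C_2$ large, so that
\[
2\sigma^2\chi''+C_1(1+\varrho)\chi'\le C_2\chi-1\quad\text{on }(0,\infty).
\]
Since $\varrho\le\chi(\varrho)\le(1+k)\varrho$, It\^o's formula and Gr\"onwall's
inequality give $\sup_t\E\varrho_t+\E[\tau\wedge T-s]\le C|x-x'|$. Therefore
\[
|v_s(x)-v_s(x')|\le\Lambda\E\varrho_T+C_1\E\int_s^{\tau\wedge T}(1+\varrho_t)dt\le C|x-x'|.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:examples}
Here are some stable graphons.

(i) Under the contraction or the monotonicity assumption of \cite{BWZ},
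stability is \cite[Propositions 3.1 and 3.2]{BWZ} with two equal graphons,
applied on $[s,T]$. The constant is common to all graphons that satisfy the
assumption with the same parameters.

(ii) Suppose that for some $k>0$ the increments of the coefficients satisfy, in
$L^2(\Omega;H)$,
\[
\langle\Delta\bB_\Gamma,\Delta Y\rangle-\langle\Delta\bF_\Gamma,\Delta X\rangle\le-k\|\Delta Y\|^2,\qquad\langle\Delta\bQ_\Gamma,\Delta X\rangle\ge0 .
\]
For two solutions, It\^o's formula gives
$k\int_s^T\|\Delta Y_t\|^2dt\le\langle\Delta X_s,\Delta Y_s\rangle$.
Gr\"onwall's inequality gives
$\|\Delta Y_s\|^2\le C(\|\Delta X_s\|^2+\int_s^T\|\Delta Y_t\|^2dt)$. So
Theorem~\ref{thm:wellposed}(ii) holds, however strong the interaction.

(iii) Let all six coefficients be bounded, and let $G$ be acyclic, that is,
$G(\ld,\ka)=0$ for $\ka>\ld$. Then $G$ is stable on every horizon. Indeed, take
solutions from $x,x'$ and put
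$e(\ld)=\sup_t\E|\Theta^\ld_t-\Theta'^\ld_t|^2$. Fix the laws of the first
solution in the equation of label $\ld$. By Lemma~\ref{lem:finite} the result is
a stable system without interaction, with a uniform constant.
Lemma~\ref{lem:regular}(ii) gives
$e(\ld)\le C(|x^\ld-x'^\ld|^2+\int_0^\ld e(\ka)d\ka)$. Gr\"onwall's inequality
in $\ld$ yields Theorem~\ref{thm:wellposed}(ii).

(iv) For coefficients independent of time, Lemma~\ref{lem:regular}(i) shows that
the horizons on which $G$ is stable form an interval $(0,T^*)$ with
$0<T^*\le\infty$.
\end{remark}

\section{Stability with respect to the graphon}\label{sec:stab}

In this section $D=G_n-G$. For $X\in L^2(\Omega;H)$ set
\[
\Upsilon_X(\ld):=\sup_\varphi\Big|\int_0^1D(\ld,\ka)\,\E\varphi(X^\ka)\,d\ka\Big|,
\]
where $\varphi:\R^d\to\R$ is $1$-Lipschitz and $\varphi(0)=0$. Then
\begin{equation}\label{eq:split}
|(\bB_{G_n}-\bB_G)(t,\Theta)^\ld|\le|\hat B(t,X^\ld,0,Y^\ld)|\,|D\one(\ld)|+L\Upsilon_X(\ld),
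\end{equation}
and similarly for $\bF,\bQ$. Note that $|D\one|_H\le\|D\|_\op\le2L$.

\begin{lemma}\label{lem:cut}
Let $\pi_a(\ka)=\PP(|X^\ka|>a)$, and suppose that $|\pi_a|_H\le Aa^{-p/2}$ for
$a\ge1$. Then $|\Upsilon_X|_H\le C(1+A)\|D\|_\op^\gamma$. The hypothesis holds
with $A^2=\int\E|X^\ka|^pd\ka$.
\end{lemma}

\begin{proof}
The last assertion follows from $\pi_a^2\le\pi_a$ and Markov's inequality.

Let $d=1$ and $\pi_a^\pm(\ka)=\PP(\pm X^\ka>a)$. Writing $\varphi$ as the
integral of its derivative gives
$\Upsilon_X\le\int_0^\infty(|D\pi_a^+|+|D\pi_a^-|)da$. Hence
$|\Upsilon_X|_H\le2\|D\|_\op\int_0^\infty|\pi_a|_Hda$, which suffices since
$p>2$.

Let $d\ge2$. We may assume that $\theta:=\|D\|_\op\wedge1>0$. Put
$a=\theta^{-4/(p(d+2))}$ and $h=a^{1-p/2}=\theta^\gamma$. Divide the ball of
radius $a$ into $J\le Ca^{dp/2}$ cells of diameter at most $h$. Let $\pi^j(\ka)$
be the probability that $X^\ka$ lies in cell $j$, and let
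$e(\ka)=\E[|X^\ka|\one_{|X^\ka|>a}]$. Replacing $\varphi$ by one of its values
on each cell gives
\[
\Upsilon_X\le2Lh+|D|e+a\sum_j|D\pi^j|.
\]
We have $|e|_H\le a|\pi_a|_H+\int_a^\infty|\pi_u|_Hdu\le CAh$. Also
$\sum_j|\pi^j|_H\le\sqrt J$, because $\sum_j(\pi^j)^2\le1$. The claim follows
from $a\sqrt J\,\theta\le Ch$.
\end{proof}

Suppose that $G$ is regular on $[t,T]$. The solution of the $G$-system from
$(t,\xi)$ is an approximate solution of the $G_n$-system. We denote the squared
size $[r]^2$ of its residual by $\cD(t,\xi)$. It is continuous in $\xi$ by
Lemma~\ref{lem:regular}(ii).

\begin{thm}\label{thm:graphon}
Let $G$ be $K$-stable and $\sup_\ld\E|\xi^\ld|^2\le L$. Then
$\cD(0,\xi)\le C\|G_n-G\|_\op^{2\gamma}$. If $G_n$ is also $K$-stable, the
solutions $\Theta,\Theta'$ of the $G$-system and the $G_n$-system from $\xi$
satisfy $\cE(\Theta,\Theta')\le C\|G_n-G\|_\op^{2\gamma}$.
\end{thm}

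\begin{proof}
\textit{Step 1:} We bound second moments uniformly in the label. For a Borel set
$I\subset[0,1]$, let $\tilde\Theta^\ld=(\sigma W^\ld,0)$ for $\ld\in I$ and
$\tilde\Theta^\ld=\Theta^\ld$ otherwise. This is an approximate solution of the
$G$-system. For $\ld\in I$ its residual is at most $C(1+|W^\ld_t|)$. For
$\ld\notin I$ it is at most
\[
L^2\int_I\E|X^\ka_t-\tilde X^\ka_t|d\ka\le C|I|^{1/2}.
\]
So $[r]^2+\|\tilde X_0-\xi\|^2\le C|I|$, and Lemma~\ref{lem:regular}(ii) gives
$\int_I\E|\Theta_t^\ld|^2d\ld\le C|I|$. As $I$ is arbitrary,
$\E|\Theta^\ld_t|^2\le C$ for almost every $\ld$.

\textit{Step 2:} By Step 1, Lemma~\ref{lem:cut} applies to $X_t$, since
$\pi_a\le Ca^{-2}\le Ca^{-p/2}$ for $a\ge1$. Together with \eqref{eq:split} this
proves the first claim. The second follows from Lemma~\ref{lem:regular}(ii) for
$G_n$.
\end{proof}

For bounded kernels we can estimate $\cD$ from an arbitrary profile.

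\begin{prop}\label{prop:bounded}
Let $\hat B,\hat F,\hat Q$ be bounded by $L$, let $G$ be $K$-regular on $[s,T]$,
and let $t\in[s,T]$.
\begin{enumerate}
\item[(i)] Let $(X,Y)$ be an $\R^d\times\R^m$-valued process on $\Omega_n$ that
satisfies \eqref{eq:approx} with coefficients $B_0,F_0,Q_0$, noise $W^i$ and
residual $r$. Then
\[
|Y_t|^2+\E_t\sup_{u\ge t}|X_u|^2\le C(1+|X_t|^2+R_t).
\]
If moreover $|r^B|\le C$ and $R_u\le C(1+|X_u|^2)$ for all $u$, then
$\E\sup_u|X_u|^p\le C(1+\E|X_s|^p)$.
\item[(ii)] For $x\in H$,
\[
\cD(t,x)\le C\min\Big\{1,\ \|D\|_2^2,\ \|D\|_\op^{2\gamma}\Big(1+\int_0^1|x^\ld|^pd\ld\Big)\Big\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Freeze $\cF_t$ and assign the same process $(X,Y)$ to every label. Since the
kernels are bounded, this is an approximate solution of the $G$-system with
squared residual at most $C(1+R_t)$. Lemma~\ref{lem:regular}(ii) and (iii) give
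the first bound. Under the extra hypotheses $|Y_u|\le C(1+|X_u|)$, and the
moment bound follows from the forward equation.

(ii) At label $\ld$ the residual is at most $L\int|D(\ld,\ka)|d\ka$, which gives
the first two bounds. Realize the solution from $(t,x)$ on $\Omega_1$. Almost
every label satisfies the hypotheses of (i), with the interaction terms as a
bounded residual. So $\E|X^\ld_u|^p\le C(1+|x^\ld|^p)$. Now use
\eqref{eq:split} and Lemma~\ref{lem:cut}.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}

We realize both \eqref{eq:particle} and \eqref{eq:limit} on $\Omega_n$, and
write $\Theta^n=(X^n,Y^n)$ for a solution of \eqref{eq:particle}.

\begin{assume}\label{as:init}
The initial values $\xi^n=(\xi^{i,n})_i$ and $\xi=(\xi^\ld)_\ld$ are local and
$\cF_0$-measurable. The laws $\cL(\xi^\ld)$ do not depend on $n$, and
$\E|\xi^{i,n}|^p\le L$ and $\E|\xi^\ld|^p\le L$ for all $i,\ld$.
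\end{assume}

\subsection{The rate for stable graphons}

\begin{assume}\label{as:stable}
The graphon $G$ is $K$-stable, and one of the following holds.
\begin{enumerate}
\item[(A)] $\hat B,\hat F,\hat Q$ are bounded by $L$.
\item[(B)] $G_n$ is $K$-stable.
\end{enumerate}
\end{assume}

Case (B) contains both settings of \cite{BWZ}, by
Remark~\ref{rem:examples}(i). In case (A) no stability is required of the finite
graphs.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{as:init} and \ref{as:stable}, for every $n\ge1$ the
systems \eqref{eq:particle} and \eqref{eq:limit} have unique solutions
$\Theta^n$ and $\Theta^*$, and
\[
\cE(\Theta^n,\Theta^*)\le C\varepsilon_n,\qquad
\varepsilon_n:=\frac{1+\|G_n\|_\infty}n+\|G_n-G\|_\op^{2\gamma}+\|\xi^n-\xi\|^2 .
\]
\end{thm}

We first prove an estimate for approximate solutions, which will also be used
for games.

\begin{prop}\label{prop:main}
Let $\Gamma\in\{G,G_n\}$ be $K$-regular on $[s,T]$, with maps $V_t$. If
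$\Gamma=G_n$, read $\cD$ as zero below. Let $\Theta$ be an approximate solution
of the particle system on $[s,T]$. For $t\in[s,T]$ put
$t_k=(t+k\delta(K))\wedge T$, $0\le k\le\lceil T/\delta(K)\rceil$. Then
\begin{equation}\label{eq:field}
|Y_t-V_t(X_t)|_H^2\le C\Big(\eta_n+R_t+\sum_k\E_t\big[\cD(t_k,x)|_{x=X_{t_k}}\big]\Big).
\end{equation}
If $\bar\Theta$ solves the $\Gamma$-system from a local $\xi$ at time $s$, then
\begin{equation}\label{eq:general}
\cE(\Theta,\bar\Theta)\le C\Big(\eta_n(1+\Var\xi)+\|X_s-\xi\|^2+[r]^2+\cD(s,\xi)+\sup_t\E\big[\cD(t,x)|_{x=X_t}\big]\Big).
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1:} A solution of the $\Gamma$-system from a local value $\xi$ at
time $t$ is an approximate solution of the particle system. By
Lemma~\ref{lem:lln} for $G_n$ and Lemma~\ref{lem:regular}(iii), its residual
satisfies
\begin{equation}\label{eq:consistent}
[\bar r]^2\le C\big(\eta_n(1+\Var\xi)+\cD(t,\xi)\big).
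\end{equation}

\textit{Step 2:} Put $e_t=|Y_t-V_t(X_t)|_H^2$. Since $V_T(x)=\bQ_\Gamma(x)$, we
have $e_T\le2R_T+2\cD(T,x)|_{x=X_T}$. Let $0\le t'-t\le\delta(K)$. Freeze
$\cF_t$, so that $x=X_t$ is deterministic, and let $\tilde\Theta$ solve the
$\Gamma$-system from $(t,x)$. Then $\tilde Y_t=V_t(x)$.

Consider the particle system on $[t,t']$ with the $K$-Lipschitz terminal map
$V_{t'}$, applied realization by realization. Both $\Theta$ and $\tilde\Theta$
are approximate solutions with initial value $x$. The squared residual of
$\Theta$ is at most $\E_te_{t'}+R_t$. That of $\tilde\Theta$ is at most
$C(\eta_n+\cD(t,x))$, by \eqref{eq:consistent} for the drifts and by
Lemma~\ref{lem:key} for the terminal condition. Lemma~\ref{lem:short} gives
\[
e_t\le C\big(\E_te_{t'}+R_t+\eta_n+\cD(t,x)|_{x=X_t}\big).
\]
Iterating along $(t_k)$ and using $\E_tR_{t_k}\le R_t$ proves \eqref{eq:field}.

\textit{Step 3:} We have
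\[
\|Y_t-\bar Y_t\|\le(\E e_t)^{1/2}+K\|X_t-\bar X_t\|+\|V_t(\bar X_t)-\bar Y_t\|.
\]
The first term is bounded by \eqref{eq:field} and the last by
Lemma~\ref{lem:key}. Insert this in the difference of the forward equations, and
use \eqref{eq:consistent} and Gr\"onwall's inequality. This bounds
$\sup_t\|\Theta_t-\bar\Theta_t\|^2$ by the right side of \eqref{eq:general}. We
conclude by \eqref{eq:upgrade}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:wellposed} gives $\Theta^*$. Take $\Gamma=G$ in case (A) and
$\Gamma=G_n$ in case (B).

\textit{Step 1:} In both cases $\cD(t,x)\le C$ and $\eta_n\le1+L$. By
\eqref{eq:field}, two solutions of \eqref{eq:particle} started at time $t$ from
points $x,x'$ satisfy $|Y_t-Y'_t|\le K|x-x'|+C\sqrt n$. So
Lemma~\ref{lem:finite} gives existence and uniqueness.

\textit{Step 2:} We claim that every approximate solution $\Theta$ of the
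particle system with $X_0=\xi^n$ satisfies
\begin{equation}\label{eq:robust}
\cE(\Theta,\Theta^*)\le C(\varepsilon_n+[r]^2),
\end{equation}
provided in case (A) that $\sup_t\int\E|X^\ld_t|^pd\ld\le C$. In case (B),
combine \eqref{eq:general} with the second part of Theorem~\ref{thm:graphon}. In
case (A), the last two terms of \eqref{eq:general} are bounded by
Theorem~\ref{thm:graphon} and Proposition~\ref{prop:bounded}(ii).

For $\Theta^n$, the moment condition in case (A) follows from
Proposition~\ref{prop:bounded}(i), applied to each particle with its interaction
terms as a bounded residual.
\end{proof}

From \eqref{eq:norms} we obtain a rate in the cut norm.

\begin{corollary}\label{cor:cut}
If in addition $d=1$ and $|G_n|\le L$, then
\[
\cE(\Theta^n,\Theta^*)\le C\Big(\frac1n+\min\big\{\|G_n-G\|_\square,\|G_n-G\|_2^2\big\}+\|\xi^n-\xi\|^2\Big).
\]
\end{corollary}

\begin{remark}
Let $G$ be Lipschitz, symmetric and $[0,1]$-valued. Draw edges independently
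with probabilities $\theta_nG(i/n,j/n)$, where $\theta_n\le1$ and
$n\theta_n/\log n\to\infty$, and let $(G_{ij})$ be the adjacency matrix divided
by $\theta_n$. With probability tending to one, all degrees are at most
$2n\theta_n$, and the adjacency matrix is within $C\sqrt{n\theta_n}$ of its mean
in spectral norm \cite[Theorem 5.2]{LeR}. On this event, for $d=1$ and $L\ge2$,
case (A) gives the error $C/(n\theta_n)$ plus the initial error. For dense
random graphs the rate is $1/n$.
\end{remark}

\begin{remark}
The following examples show that the hypotheses and the rate are sharp. In each,
$d=m=1$ and the coefficients not mentioned vanish.

(i) \emph{The term $1/n$ is optimal, even for the law of one particle.} Take
$B_0=|y|$, $\hat Q(x,x')=x'$, $G_n=G=1$ and $T<1$. In the limit system $Y$ is
the constant $z$ solving $z=\int x^\ld d\ld+(T-s)|z|$, so (B) holds. From zero
initial values the limit is $X=\sigma W$. The particles have a common value
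$Y_t=\E_t\int_0^T|Y_u|du+\frac\sigma n\sum_jW^j_t\ge\frac\sigma n\sum_jW^j_t$.
Hence $\E X^i_T=\int_0^T\E|Y_t|dt\ge cn^{-1/2}$.

(ii) \emph{The power of the cut norm is optimal.} Take $\hat Q=1$, $G=0$ and
$G_{ij}=\one_{\{i\wedge j\le k\}}$. The error is at least
$k/n\ge\frac12\|G_n-G\|_\square$.

(iii) \emph{One cannot drop both (A) and (B).} Take $\hat B=y$, $Q_0=x$, $T=1$,
and the graphons of (ii) with $k=1$. Then $G$ is stable and $\|G_n-G\|_2\to0$.
The first particle would satisfy $\E X^1_1=\E\xi^{1,n}+\E X^1_1$. So
\eqref{eq:particle} has no solution if $\E\xi^{1,n}\ne0$.
\end{remark}

\subsection{Necessity of stability}

Suppose that all coefficients except possibly $B_0$ are bounded by $L$. Then
every $Y^i$ is bounded by a constant independent of $n$. By
Lemma~\ref{lem:finite}, \eqref{eq:particle} has a unique solution from each
$(s,x)\in[0,T]\times\R^{dn}$, and $Y^n_t=v^n_t(X^n_t)$ with $v^n_t$ Lipschitz.

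\begin{thm}\label{thm:converse}
In this setting let $|G_n|\le L$ and $\|G_n-G\|_\square\to0$. Consider the
following statements, in which $C$ must be independent of $n,s,x$.
\begin{enumerate}
\item[(a)] $G$ is stable.
\item[(b)] The $G$-system has a strong solution $\Theta$ from $(s,x)$ with
$\sup_t\|\Theta^n_t-\Theta_t\|^2\le C/n$.
\item[(c)] $\sum_{i\ne j}\E\int_s^T|Z^{ij}_t|^2dt\le C$.
\item[(d)] $v^n_s$ is $C$-Lipschitz.
\end{enumerate}
Then \textup{(c)} implies \textup{(d)}, and \textup{(d)} implies \textup{(a)}.
If $\|G_n-G\|_2^2=O(1/n)$, all four statements are equivalent.
\end{thm}

The last condition holds if $G$ is Lipschitz and $G_{ij}=G(i/n,j/n)$. For
coefficients independent of time, the uniform rate $1/n$ then holds exactly for
$T<T^*$.

\begin{proof}
\textit{Step 1:} Let $\|G_n-G\|_2^2=O(1/n)$. Then (a) implies (b), by
\eqref{eq:general} and Proposition~\ref{prop:bounded}(ii). Assume (b). The
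solution $\Theta$ is local and its $Y$-component is bounded, so comparison with
an independent copy gives $\Var X_t\le C$. By Lemma~\ref{lem:lln}, $\Theta$ is
an approximate solution of the particle system with $[r]^2\le C/n$. Now
\eqref{eq:upgrade} gives $\cE(\Theta^n,\Theta)\le C/n$. For $\ld\in I_i$ the
martingale part of $Y^\ld$ is driven by $W^i$ alone, so (c) follows.

\textit{Step 2:} Fix $n$ and write $v=v^n$. Define $\beta,\phi$ as in the proof
of Lemma~\ref{lem:finite}, and let
$\ell(t)=1+\sup_{u\ge t}\mathrm{Lip}(v_u)<\infty$. On $[t,T]$ the functions
$\beta,\phi$ are $C\ell(t)$-Lipschitz. We claim that each component satisfies
\begin{equation}\label{eq:row}
\mathrm{Lip}(v^i_t)^2\le C\ell(t).
\end{equation}
Put $\tau=1/\ell(t)$ and $t'=(t+\tau)\wedge T$. For the diffusion $X$ with drift
$\beta$ started at $(t,x)$,
\[
v^i_t(x)=\E v^i_{t'}(X_{t'})+\E\int_t^{t'}\phi^i(u,X_u)du .
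\]
Solutions from $x$ and $x+h$ with the same noise stay within $C|h|$ on $[t,t']$.
So the second term is $C$-Lipschitz in $x$, and so is the first if $t'=T$.

If $t'<T$, consider $X_u+(t'-u)h/\tau$. This process starts at $x+h$ and equals
$X_{t'}$ at time $t'$. Its drift differs from $\beta$, evaluated along it, by at
most $C|h|/\tau$. By Girsanov's theorem and Pinsker's inequality, the laws at
time $t'$ of the diffusions from $x$ and $x+h$ are within $C|h|/\sqrt\tau$ in
total variation. Since $v^i$ is bounded, \eqref{eq:row} follows.

\textit{Step 3:} We show that (c) implies (d). The coefficients $\beta,\phi$ are
locally bounded. By interior parabolic regularity, $v$ belongs to
$W^{1,2}_{a,\mathrm{loc}}$ for $t<T$ and every $a<\infty$, and it solves
$\partial_tv+\frac{\sigma^2}2\Delta v+\nabla v\,\beta+\phi=0$. In particular
$\nabla v$ is continuous for $t<T$. It\^o's formula holds for such functions
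\cite[Section 2.10]{Kr}, and gives $Z^{ij}_t=\sigma\nabla_jv^i_t(X_t)$. It also
shows that $v_u(X_u+h)$ has drift
\[
-\phi(u,X_u+h)+\nabla v_u(X_u+h)\big(\beta(u,X_u)-\beta(u,X_u+h)\big).
\]
Hence $J_u=v_u(X_u+h)-v_u(X_u)$ satisfies, with operator norms for matrices,
\[
|J_t|\le C|h|+C\,\E\int_t^T\big(1+|\nabla v_u(X_u+h)|\big)\big(|h|+|J_u|\big)du .
\]
Divide by $|h|$ and let $h\to0$. By dominated convergence,
\[
|\nabla v_t(x)|\le C+C\,\E\int_t^T|\nabla v_u(X_u)|^2du .
\]
Splitting off the diagonal blocks gives
$|\nabla v|^2\le2\max_i|\nabla_iv^i|^2+2\sum_{i\ne j}|\nabla_jv^i|^2$. By
\eqref{eq:row} and (c) we obtain $\ell(t)\le C+C\int_t^T\ell(u)du$, and (d)
follows.

\textit{Step 4:} Assume (d), and let $G$ be regular on $[t,T]$. For bounded
$x\in H$ let $x_n$ be its average over the blocks $I_i$, so that $x_n\to x$ in
$H$. By \eqref{eq:field}, Proposition~\ref{prop:bounded} and \eqref{eq:norms},
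$|v^n_t(x_n)-V_t(x_n)|_H\to0$. Thus $V_t(x)=\lim_nv^n_t(x_n)$, and $V_t$ is
Lipschitz with the constant of (d). Theorem~\ref{thm:wellposed} gives (a).
\end{proof}

\subsection{Limits without stability}

\begin{definition}
A \emph{randomized solution} of \eqref{eq:limit} consists of a filtered
probability space $(\Omega^0,(\cG_t),\PP^0)$ and an adapted process $\Theta$ on
the product $\Omega^0\times\Omega_1$, with $X_0=\xi$. We require
\eqref{eq:approx} for the $G$-system and almost every $t$, with $r=0$ and with
$\cL(X^\ka_t\mid\cG_t)$ in place of $\cL(X^\ka_t)$.
\end{definition}

\begin{thm}\label{thm:random}
Let $B_0,\hat B,F_0,\hat F$ be bounded, let Assumption~\ref{as:init} hold, and
let $\|G_n-G\|_\op+\|\xi^n-\xi\|\to0$. Then \eqref{eq:particle} has a unique
solution for every $n$. The random measures
\[
\nu^n=\int_0^1\delta_{(\ld,X^{\lceil n\ld\rceil},Y^{\lceil n\ld\rceil})}\,d\ld
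\quad\text{on }[0,1]\times C([0,T];\R^d)\times L^2([0,T];\R^m)
\]
are tight for the $1$-Wasserstein distance. Each limit in law is distributed as
$\int\delta_\ld\otimes\cL(X^\ld,Y^\ld\mid\cG_T)d\ld$ for a randomized solution.
A deterministic limit comes from a solution of \eqref{eq:limit}.
\end{thm}

\begin{proof}
Since the drifts are bounded, $|Y_t-Y'_t|\le\Lambda|x-x'|+C\sqrt n$ for
solutions from $x,x'$. So Lemma~\ref{lem:finite} gives existence and uniqueness.

\textit{Step 1:} Add $W^{\lceil n\ld\rceil}$ to $\nu^n$ as a fourth coordinate.
Let $S$ be the resulting space, with points $z=(\ld,x,y,w)$. Each $X^i$ has
bounded drift. Each $Y^i$ is an $L^2$-bounded martingale plus a Lipschitz path,
so $\E\int_0^{T-h}|Y^i_{t+h}-Y^i_t|^2dt\le Ch$. This bounds the mean square norm
of $Y^i$ in the Sobolev space of order $1/4$, which embeds compactly in $L^2$.
The measures $\E\nu^n$ are therefore tight, with bounded second moments. Hence
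$(\nu^n)$ is tight in the $1$-Wasserstein space $\Omega^0$ over $S$.

Let $\PP^0$ be a limit law, and equip $\Omega^0\times S$ with
$\PP^0(d\nu)\nu(dz)$. This is the limit law of $\nu^n$ together with a point
sampled from it. Define
\[
z^t=(\ld,x_{\cdot\wedge t},y\one_{[0,t]},w_{\cdot\wedge t}).
\]
Let $\cG_t$ be generated by the law of $z^t$ under $\nu$, and let
$\cH_t=\cG_t\vee\sigma(z^t)$. Suppressing $(\ld,\nu)$ from the notation, put
\[
b(t,\cdot,\cdot)=B_0(t,\cdot,\cdot)+\int G(\ld,\ld')\hat B(t,\cdot,x'_t,\cdot)\,\nu(dz'),
\]
and define $f$ and $q$ in the same way.

\textit{Step 2:} For almost every $\nu$, the pair $(\ld,x_0)$ has law
$d\ld\,\cL(\xi^\ld)$ under $\nu$, and $w$ is a Brownian motion under $\nu$ for
the filtration $\sigma(z^t)$. The first fact is the law of large numbers. For
the second, take $t<t'$ and bounded continuous $\varphi,\chi$ with
$\E\chi(W^1_{t'}-W^1_t)=0$. Conditioning on $\cF_t$ shows that
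$\int\varphi(z^t)\chi(w_{t'}-w_t)d\nu^n$ has second moment $O(1/n)$. It remains
to use countably many such tests.

Put $S_t=q(x_T)+\int_t^Tf(s,x_s,y_s)ds$. We claim that
\begin{equation}\label{eq:weak}
x_t=x_0+\int_0^tb(s,x_s,y_s)ds+\sigma w_t,\qquad
\E\Big[\int_t^{t'}(y_s-S_s)ds\,\Big|\,\cH_t\Big]=0 .
\end{equation}
The sampled particle satisfies both identities with $G_n$ in place of $G$. Apply
\eqref{eq:split} and Lemma~\ref{lem:cut} to each realization of $\Theta^n_t$.
Since the $p$-th moments of $X^n_t$ are bounded, replacing $G_n$ by $G$ costs
$o(1)$ in $L^1$. Replacing $G$ by a continuous kernel $G'$ costs at most
$C\|G-G'\|_2$, both for finite $n$ and in the limit, because labels are uniform.
For $G'$ the functionals in \eqref{eq:weak} are continuous in $(\nu,z)$ and
uniformly integrable. We can thus pass to the limit, testing the second identity
against bounded continuous functions of $z^t$ and its law under $\nu$. Letting
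$G'\to G$ proves \eqref{eq:weak}.

Choose the adapted version $y_t=\lim_kk\int_{t-1/k}^ty_sds$. Since
$\cH_t=\bigvee_{s<t}\cH_s$, \eqref{eq:weak} gives $y_t=\E[S_t\mid\cH_t]$ for
almost every $t$.

\textit{Step 3:} We must show that $y$ uses no randomness beyond
$(\nu,\ld,x_0,w)$. Let $P_t$ be the semigroup of $\sigma W$. For a bounded
measurable function $g$ of time, space and $(\ld,\nu)$, define
\[
U_t=P_{T-t}q+\int_t^TP_{s-t}g_s\,ds,\qquad u_t=\E^0[U_t\mid\cG_t],\qquad
\Xi(g)_t=\nabla u_t\,b(t,\cdot,u_t)+f(t,\cdot,u_t).
\]
Here $\ld$ is fixed, and we use regular conditional laws that are jointly
measurable in $t$. Since $q$ is Lipschitz,
\[
\|\nabla u_t\|_\infty\le C+C\int_t^T(s-t)^{-1/2}\|g_s\|_\infty ds .
\]
As $b,f$ are bounded, $\Xi$ preserves the set
$\{\|g_t\|_\infty\le Ae^{a(T-t)}\}$ for large $A,a$. On this set
\[
\|\Xi(g)_t-\Xi(g')_t\|_\infty\le C\int_t^T(s-t)^{-1/2}\|g_s-g'_s\|_\infty ds .
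\]
So $\Xi$ is a contraction for an exponentially weighted norm. Let $g$ be its
fixed point.

\textit{Step 4:} Given $(\nu,\ld)$, the function $U$ is deterministic and solves
$\partial_tU+\frac{\sigma^2}2\Delta U+g=0$. By Step 2 and It\^o's formula
\cite[Section 2.10]{Kr},
\[
q(x_T)=U_t(x_t)+\int_t^T\big(\nabla U_s(x_s)b(s,x_s,y_s)-g_s(x_s)\big)ds+\sigma\int_t^T\nabla U_s(x_s)dw_s .
\]
The last term has mean zero given $(\nu,z^t)$. The law of $z^s$ given $\nu$ is
$\cG_s$-measurable, so $\nu$ and $z^s$ are conditionally independent given
$\cG_s$. Conditioning on $\cH_s$ therefore turns $U_s(x_s),\nabla U_s(x_s)$ into
$u_s(x_s),\nabla u_s(x_s)$. With $\tilde y_s=u_s(x_s)$ we get, for almost every
$t$,
\[
y_t-\tilde y_t=\E\Big[\int_t^T\Big(\nabla u_s(x_s)\big(b(s,x_s,y_s)-b(s,x_s,\tilde y_s)\big)+f(s,x_s,y_s)-f(s,x_s,\tilde y_s)\Big)ds\,\Big|\,\cH_t\Big].
\]
Gr\"onwall's inequality gives $y=\tilde y$. Thus $x$ is the strong solution of
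the SDE with the $(\cG_t)$-adapted Lipschitz drift $b(t,\cdot,u_t(\cdot))$.

Solve this SDE on $\Omega^0\times\Omega_1$ from $\xi^\ld$, and put
$Y^\ld_t=u_t(X^\ld_t)$. By uniqueness and Step 2, given $\nu$ and for uniform
$\ld$, the law of $(\ld,X^\ld,Y^\ld,W)$ is $\nu$. Hence $b,f,q$ are the
coefficients built from the conditional laws of $X$. The identity
$y_t=\E[S_t\mid\cH_t]$ gives the backward equation. If $\nu$ is deterministic,
$(\cG_t)$ is trivial and we have a solution of \eqref{eq:limit}.
\end{proof}

In view of Theorem~\ref{thm:random}, one might expect propagation of chaos as
soon as \eqref{eq:limit} is uniquely solvable. This is false.

\begin{thm}\label{thm:counter}
Let $\alpha\in(0,1)$, $d=1$, $m=3$, $T=3$ and $G_n=G=1$. There are Lipschitz
coefficients with bounded drifts, and constants $C,c>0$, with the following
properties.
\begin{enumerate}
\item[(i)] The $G$-system has exactly one solution from every $(s,\xi)$, and
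\[
\|Y_s-Y'_s\|\le C\big(\|\xi-\xi'\|^\alpha+\|\xi-\xi'\|\big).
\]
The solution from $\xi=0$ at time $0$ is $(\sigma W,0)$.
\item[(ii)] For every $n$ and every initial value, the unique solution of
\eqref{eq:particle} satisfies $|Y^i_0|\ge c$ for all $i$, and
$\E|\frac1n\sum_iX^i_2|\ge c-\sigma/\sqrt n$.
\end{enumerate}
\end{thm}

The proof is in the Appendix. By Theorem~\ref{thm:random}, every limit of this
particle system from zero initial values is random.

\section{Graphon games and convergence of Nash equilibria}\label{sec:game}

Let $d=m=1$. Player $i$ chooses a square integrable progressively measurable
real process $\alpha^i$ on $\Omega_n$. The states follow
\[
dX^i_t=\Big(\frac1n\sum_jG_{ij}b_1(t,X^j_t)+b_2(t)X^i_t+b_3(t)\alpha^i_t\Big)dt+\sigma dW^i_t,\qquad X^i_0=\xi^{i,n}.
\]
The cost of player $i$ is
$\E[\int_0^T(\frac12|\alpha^i_t|^2+f^i(t,X_t))dt+q^i(X_T)]$, where
\[
f^i(t,x)=f_1(t,x^i)+\frac1n\sum_jG_{ij}f_2(t,x^i,x^j),\qquad
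q^i(x)=q_1(x^i)+\frac1n\sum_jG_{ij}q_2(x^i,x^j).
\]
In the model of \cite[Section 5]{BWZ}, $f_2$ and $q_2$ depend on $x^j$ only. The
maximum principle for the graphon game leads to \eqref{eq:limit} with
\begin{equation}\label{eq:game}
\begin{aligned}
B_0&=b_2x-b_3^2y,& F_0&=b_2y+\partial_xf_1,& Q_0&=\partial_xq_1,\\
\hat B&=b_1(t,x'),& \hat F&=\partial_xf_2(t,x,x'),& \hat Q&=\partial_xq_2(x,x'),
\end{aligned}
\end{equation}
and to the control $-b_3Y^\ld$. Every equilibrium of the graphon game has this
form, and the converse holds if the costs are convex in $x$; see \cite{CD}.

\begin{assume}\label{as:game}
The data are Borel, and the following hold uniformly in $t$.
\begin{enumerate}
\item[(i)] $b_2,b_3$ are bounded. The function $b_1$ is $C^1$ in space with
bounded derivative. The functions $f_1,f_2,q_1,q_2$ have Lipschitz gradients.
These functions and gradients are bounded at the origin.
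\item[(ii)] The coefficients \eqref{eq:game} satisfy
Assumption~\ref{as:stable}. In case \textup{(A)}, $f_2$ and $q_2$ are also
Lipschitz.
\end{enumerate}
\end{assume}

\begin{thm}\label{thm:game}
Let Assumptions~\ref{as:init} and \ref{as:game} hold, and let $(X^*,Y^*)$ solve
\eqref{eq:limit}. There is $\eta_*>0$ such that, if $\eta_n\le\eta_*$, every
open-loop Nash equilibrium has a version satisfying
\[
\int_0^1\E\Big[\sup_t|X^{\lceil n\ld\rceil}_t-X^{*,\ld}_t|^2+\sup_t|\alpha^{\lceil n\ld\rceil}_t+b_3(t)Y^{*,\ld}_t|^2\Big]d\ld\le C\varepsilon_n .
\]
\end{thm}

\begin{proof}
\textit{Step 1:} The necessary part of the maximum principle
\cite[Theorem 2.15]{CD} gives $\alpha^i=-b_3Y^{ii}$, where
\[
Y^{ij}_t=\E_t\Big[\partial_jq^i(X_T)+\int_t^T\Big(b_2Y^{ij}_u+\frac1n\sum_kG_{kj}\,\partial_xb_1(u,X^j_u)Y^{ik}_u+\partial_jf^i(u,X_u)\Big)du\Big].
\]
Put $N^i_t=1+|X^i_t|$ in case (A), and
$N^i_t=1+|X^i_t|+\frac1n\sum_j|G_{ij}||X^j_t|$ in case (B). Sum the absolute
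values over $j$, and use $\frac1n\sum_j|G_{kj}|\le L$ and Gr\"onwall's
inequality. This gives $\sum_j|Y^{ij}_t|\le C\,\E_t\sup_{u\ge t}N^i_u$.

Hence $\Theta=(X^i,Y^{ii})_i$ is an approximate solution of the particle system,
with $r^B=0$ and
\[
r^{F,i}=\frac1n\sum_kG_{ki}\,\partial_xb_1(t,X^i)Y^{ik}+\frac{G_{ii}}n\partial_{x'}f_2(t,X^i,X^i),\qquad
r^{Q,i}=\frac{G_{ii}}n\partial_{x'}q_2(X^i_T,X^i_T).
\]
These satisfy $|r^{F,i}_t|\le C\eta_n\E_t\sup_{u\ge t}N^i_u$ and
$|r^{Q,i}|\le C\eta_nN^i_T$. Consequently
\begin{equation}\label{eq:gameres}
[r]^2\le C\eta_n^2\Big(1+\frac1n\sum_i\E\sup_t|X^i_t|^2\Big)\le C\eta_n^2\big(1+\cE(\Theta,\Theta^*)\big).
\end{equation}

\textit{Step 2:} In case (A) we check the moment condition in
\eqref{eq:robust}. Let $S_t=\E_t\sup_{u\ge t}|X^i_u|^2<\infty$. Regarded as a
process in Proposition~\ref{prop:bounded}(i), the pair $(X^i,Y^{ii})$ has
bounded $r^B$ and $R_t\le C(1+\eta_n^2S_t)$. So
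$S_t\le C(1+|X^i_t|^2+\eta_n^2S_t)$. For small $\eta_n$ we get
$R_t\le C(1+|X^i_t|^2)$, and therefore $\E\sup_t|X^i_t|^p\le C$.

In both cases \eqref{eq:robust} now applies. Insert \eqref{eq:gameres}, and
absorb the finite term $C\eta_n^2\cE(\Theta,\Theta^*)$ in the left side.
\end{proof}

\begin{remark}
The convergence in \cite[Theorem 5.1]{BWZ} has no rate, and requires a
continuous graphon and the contraction assumption. The monotone case is left
open in \cite[Remark 5.1]{BWZ}, for lack of a uniform bound on the Nash system.
Theorem~\ref{thm:game} covers all data for which \eqref{eq:game} satisfies
\cite[Assumption 2.2]{BWZ} for $G$ and $G_n$. The uniform bound is a consequence
of our estimate. We make no claim about the existence of $n$-player equilibria.
\end{remark}

\appendix
\section{Failure of propagation of chaos under uniqueness}

We prove Theorem~\ref{thm:counter}. Read backward in time, the construction
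first gives the limit system a H\"older cusp. It then adds a drift that vanishes
on all solutions of \eqref{eq:limit}, but amplifies the fluctuations of the
particles through infinitely many scales.

\textit{Step 1: the coefficients.} Let $\psi$ be odd with
$\psi'(z)=(|z|\wedge1)^{1/\alpha-1}$, and let $h(z)=z-\psi(z)$. Then $h$ is odd,
nondecreasing, $1$-Lipschitz and bounded by $1$. For $z\ge0$ we have
$h(z)\ge(1-\alpha)(z\wedge1)$ and $\psi(z)\le z^{1/\alpha}$.

Fix $\rho\in(0,1/48]$ with $(\rho/2)^\alpha>\rho$. Put $A=128/\rho$ and
$t_k=1-2^{-k}$. An integer $k_0$ will be chosen in Step 4. Set
$\hat B=\hat F=Q_0=0$, $\hat Q(x,x')=(0,0,x')$,
\[
F_0(t,y)=\one_{[2,3]}(t)\,\big(h(y_3)^+,h(y_3)^-,0\big),
\]
and
\[
B_0(t,y)=\begin{cases}
(-1)\vee(y_1-y_2)\wedge1,&t\in[1,2),\\
\min\{y_1^+,Ay_2^+,\rho^k\},&t\in[t_k,t_{k+1}),\ k\ge k_0\text{ even},\\
-\min\{y_2^+,Ay_1^+,\rho^k\},&t\in[t_k,t_{k+1}),\ k\ge k_0\text{ odd},\\
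0,&\text{otherwise}.
\end{cases}
\]
Write $Y_1,Y_2,Y_3$ for the components of $Y$. In any solution
$Y_1,Y_2\in[0,1]$, so the truncation on $[1,2)$ is inactive.

In the $G$-system, $Y_3$ equals the constant $z=\int\E X^\ld_3d\ld$, and
$(Y_1,Y_2)=((3-t)\wedge1)(h(z)^+,h(z)^-)$. Thus $B_0$ vanishes on $[0,1)$.
Solutions from $(s,\xi)$ correspond to roots of
\[
z-\theta h(z)=\int\E\xi^\ld d\ld,\qquad\theta=\big|[s,3]\cap[1,2]\big|\in[0,1].
\]
The left side has derivative at least $\psi'(z)$. Its increment between $z'$ and
$z$ is therefore at least $c\min\{|z-z'|^{1/\alpha},|z-z'|\}$. This proves (i).

\textit{Step 2: reduction.} The particle system is uniquely solvable by
Lemma~\ref{lem:finite}, since the drifts are bounded. All particles have the
same $Y$. The mean $\bar X=\frac1n\sum_iX^i$ satisfies
$d\bar X=B_0(t,Y)dt+\e\,dw$, where $w$ is a Brownian motion and
$\e=\sigma/\sqrt n$. On $[2,3]$ we have $Y_3=\bar X$. On $[0,2]$, $Y_1$ and
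$Y_2$ are martingales with terminal values $g(\bar X_2)$ and $g(-\bar X_2)$.
Here, with $N$ standard normal,
\[
g(z)=\int_0^1\E\,h(z+\e\sqrt sN)^+ds .
\]
By Lemma~\ref{lem:finite}, $Y_j=u_j(t,\bar X_t)$ on $[0,2]$ for $j=1,2$, with
$u_j$ Lipschitz in space. The flow of $\bar X$ preserves order, so $u_1$ is
nondecreasing and $u_2$ is nonincreasing in $x$. Since the drift is bounded,
$u_1(t,-\infty)=u_2(t,\infty)=0$.

\textit{Step 3: the cusp.} We show that for some $c_0>0$, depending only on
$\alpha$,
\begin{equation}\label{eq:cusp}
u_1(1,x)\ge\vartheta(x),\qquad u_2(1,x)\ge\vartheta(-x),\qquad\vartheta(x):=c_0(x^+\wedge1)^\alpha .
\end{equation}
Let $\psi_\e(z)=\int_0^1\E\psi(z+\e\sqrt sN)ds$, an odd increasing bijection,
and let $\Psi_\e$ be a primitive. On $[1,2]$, $u_1-u_2$ solves the Burgers
equation
\begin{equation}\label{eq:burgers}
\partial_t\varphi+\varphi\,\partial_x\varphi+\tfrac{\e^2}2\partial_{xx}\varphi=0
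\end{equation}
with terminal value $g(z)-g(-z)=z-\psi_\e(z)$. By the Hopf--Cole formula,
$\bar X$ is a Doob transform of $\e w$. Given $\bar X_1=x$, the density of
$\bar X_2$ is proportional to $\exp((xz-\Psi_\e(z))/\e^2)$.

Let $x\ge0$ and $z_x=\psi_\e^{-1}(x)$. Since $\Psi_\e$ is even,
$\PP(\bar X_2\ge0)\ge1/2$. The density increases on $[0,z_x]$, so
$\PP(\bar X_2\ge z_x/2)\ge1/4$. Moreover
$x=\psi_\e(z_x)\le C(z_x+\e)^{1/\alpha}$, and $g(z)\ge c((z+\e)\wedge1)$ for
$z\ge0$. Hence $u_1(1,x)\ge\frac14g(z_x/2)\ge\vartheta(x)$. The bound for $u_2$
is symmetric.

\textit{Step 4: the cascade.} Put $\ell_k=\rho^k2^{-k-1}$ and
$c_1=\PP(N\ge11)$. Since $\ell_k^\alpha/\rho^k\to\infty$, we can choose $k_0$,
independent of $\e$, so that
\begin{equation}\label{eq:k0}
c_1\vartheta(\ell_k/48)\ge2\rho^{k-1}\qquad\text{for }k\ge k_0 .
\end{equation}
We claim that for all $k\ge k_0$, at time $t_k$ and for all $x$,
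\begin{equation}\tag{H$_k$}
Au_1+u_2\ge2\rho^{k-1}\ \text{ if $k$ is even},\qquad u_1+Au_2\ge2\rho^{k-1}\ \text{ if $k$ is odd}.
\end{equation}
We treat even $k$. For odd $k$, reflect space and exchange $u_1$ and $u_2$. By
monotonicity it suffices to find $x_0$ with
\begin{equation}\label{eq:x0}
Au_1(t_k,x_0)\ge2\rho^{k-1},\qquad u_2(t_k,x_0)\ge2\rho^{k-1}.
\end{equation}
Write $a=\rho^k$, $\tau=t_{k+1}-t_k$ and $\ell=\ell_k=a\tau$. The drift moves
$\bar X$ by at most $\ell$ on $[t_k,t_{k+1}]$, and by at most $\ell/48$ on
$[t_{k+1},1]$.

Suppose first that $24\e^2>a\ell$. The noise on $[t_k,1]$ has variance
$2\tau\e^2>\ell^2/12$. It exceeds $3\ell$ with probability at least $c_1$, and
likewise in the negative direction. By \eqref{eq:cusp},
$u_j(t_k,0)\ge c_1\vartheta(\ell)$ for $j=1,2$. So \eqref{eq:k0} gives
\eqref{eq:x0} with $x_0=0$. For fixed $\e$ this case covers all large $k$, and
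starts a downward induction.

Suppose now that $24\e^2\le a\ell$ and that (H$_{k+1}$) holds. By the martingale
property, $Y_1+AY_2\ge2a$ on $[t_k,t_{k+1}]$. So the drift there equals $Y_1$
whenever $Y_1\le a$. We compare $u_1$ with the travelling wave
\[
\varphi(t,x)=\frac a3+\frac{2a}3\tanh\Big(\frac{2a}{3\e^2}\Big(x-\frac\ell{12}+\frac a3(t_{k+1}-t)\Big)\Big)<a,
\]
which solves \eqref{eq:burgers}. At time $t_{k+1}$ we have $\varphi\le u_1$.
Indeed, $\varphi\le0$ for $x\le\ell/24$, because $\tanh(2/3)>1/2$. For
$x\ge\ell/24$, \eqref{eq:cusp} and \eqref{eq:k0} give
$u_1\ge\frac12\vartheta(\ell/48)\ge a$.

Start $\bar X$ at any point at time $t_k$, and let
$J_t=\varphi(t,\bar X_t)-Y_{1,t}$. Its drift is
$\partial_x\varphi\,(B_0-\varphi)$, which equals $-\partial_x\varphi\,J_t$ on
$\{J_t>0\}$. Tanaka's formula gives
\[
\E J_t^+\le\|\partial_x\varphi\|_\infty\int_t^{t_{k+1}}\E J_s^+ds,
\]
so $J\le0$. In particular $u_1(t_k,-\ell/4)\ge\varphi(t_k,-\ell/4)=a/3$. By
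continuity there is $x_0\le-\ell/4$ with $u_1(t_k,x_0)=a/64$. This gives the
first half of \eqref{eq:x0}.

Now start from $(t_k,x_0)$. On $[t_k,1)$ the drift is at most $Y_1$, and
$\E\int_{t_k}^1Y_1dt=2\tau a/64=\ell/32$. By Markov's inequality, this integral
is at most $\ell/8$ with probability at least $3/4$. The noise increment is
negative with probability $1/2$. Hence $\PP(\bar X_1\le-\ell/8)\ge1/4$, and
\[
u_2(t_k,x_0)\ge\tfrac14\vartheta(\ell/8)\ge2\rho^{k-1}.
\]
This proves \eqref{eq:x0} and completes the induction.

\textit{Step 5: conclusion.} By (H$_{k_0}$) and the martingale property,
$Y_1+Y_2\ge2\rho^{k_0-1}/A$ at time $0$, for every $n$ and every initial value.
The expectation of $Y_1+Y_2$ is constant on $[0,2]$, and
$g(z)+g(-z)\le|z|+\e$. Both assertions of (ii) follow with
$c=\rho^{k_0-1}/A$.\qed

\end{document}
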